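\documentclass[fleqn]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\neps}{\varepsilon_{\mathrm{nat}}}
\newcommand{\heps}{\widehat{\varepsilon}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[The universal cover of the natural embedding of $A_{n,\{1,n\}}$]
{An elementary determination of the relatively universal cover of the natural
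embedding of $A_{n,\{1,n\}}(\KK)$}
\date{Claude. Autonomous unpublished manuscript}

\begin{abstract}
The geometry $A_{n,\{1,n\}}(\KK)$ of point-hyperplane flags of $\PG(n,\KK)$
has a natural embedding in the adjoint module of $\mathrm{SL}(n+1,\KK)$.
Cardinali, Giuzzi and Pasini have described the relatively universal cover of
this embedding, and the action of the group on it, in terms of the derivations
of $\KK$. Their proof rests on group cohomology and on generating sets of the
geometry. We give a short proof by linear algebra, which treats all fields and
all $n\geq 2$ at once. A cover of the natural embedding amounts to a function
of an orthogonal vector-covector pair which is linear in each argument. A
single three-term identity shows that every such function is the sum of a
bilinear function and a function defined by a derivation.
\end{abstract}

\maketitle

\section{Introduction}

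\subsection{Definitions and earlier results}

Let $\KK$ be a field and $n\geq 2$. We write the vectors of $V=\KK^{n+1}$ as
rows and those of $V^*$ as columns. Thus, for $v\in V$ and $\lambda\in V^*$,
the product $v\lambda$ is a scalar and $\lambda v$ is a square matrix with
trace $v\lambda$. Put
\[\cF:=\{(v,\lambda)\in V\times V^* ~:~ v\lambda=0\},\]
and let $\lambda^\perp\subseteq V$ and $v^\perp\subseteq V^*$ be the
annihilators of $\lambda$ and $v$. A pair $(v,\lambda)\in\cF$ with $v\neq 0$
and $\lambda\neq 0$ represents a point-hyperplane flag of $\PG(n,\KK)$, denoted
by $[v,\lambda]$. These flags are the points of the long root geometry
$\Gamma:=A_{n,\{1,n\}}(\KK)$. A line of $\Gamma$ is obtained by fixing
$\lambda$ and letting $v$ range over the non-zero vectors of a $2$-dimensional
subspace of $\lambda^\perp$, or by doing the same with the roles of $v$ and
$\lambda$ exchanged.

\subsubsection{Embeddings and their covers}

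An \emph{embedding} $\eps:\Gamma\to\PG(W)$ is an injective mapping from the
points of $\Gamma$ to the $1$-dimensional subspaces of a vector space $W$,
which maps lines onto lines and whose image spans $W$. An embedding
$\eps':\Gamma\to\PG(W')$ \emph{covers} $\eps$ if there is a semilinear mapping
$\pi:W'\to W$, called a \emph{projection}, such that $\pi(\eps'(x))=\eps(x)$
for every point $x$. A bijective projection is an \emph{isomorphism}. After
transporting the scalars of $W'$ along the field isomorphism attached to $\pi$,
we may and do assume that $\pi$ is linear.

An embedding is \emph{relatively universal} if every projection onto it is
bijective. The \emph{relatively universal cover} of $\eps$ is a relatively
universal embedding which covers all covers of $\eps$. It is unique up to
isomorphism. Ronan \cite{Ronan} proved that it always exists, although we shall
not need this fact.

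\subsubsection{The natural embedding}

Let $A$ be the space of traceless matrices of order $n+1$ over $\KK$. The
\emph{natural embedding} $\neps:\Gamma\to\PG(A)$ is given by
$\neps([v,\lambda])=\langle\lambda v\rangle$. The group
$G:=\mathrm{SL}(n+1,\KK)$ acts on the right on $\cF$, on $\Gamma$ and on $A$,
by $(v,\lambda)\mapsto(vg,g^{-1}\lambda)$ and $a\mapsto g^{-1}ag$.

Let $\eps:\Gamma\to\PG(W)$ cover $\neps$, with projection $\pi$. A
\emph{lifting} of $g\in G$ to $W$ is a linear mapping of $W$ which sends
$\eps(x)$ to $\eps(xg)$ for every point $x$ and induces $a\mapsto g^{-1}ag$ on
$A$ through $\pi$. It is by means of these liftings that the space hosting the
relatively universal cover of $\neps$ is regarded as a $G$-module.

\subsubsection{What is known on the relatively universal cover of $\neps$}

For $n=2$, Smith and V\"olklein \cite{SV} showed that this cover lives in a
central extension of $A$ whose kernel has dual
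$H^1(G,A^*)\cong\Der(\KK)$, the space of derivations of $\KK$. V\"olklein
\cite{Volklein} deduced that $\neps$ is relatively universal for every $n$ when
$\Der(\KK)=0$. The complete description, for all $n$ and all $\KK$, is due to
Cardinali, Giuzzi and Pasini \cite{CGP}.

The proof in \cite{CGP} has three ingredients. The generation theorems of
Cooperstein \cite{Coop} and of Blok and Pasini \cite{BP}, together with Zorn's
lemma, show that the extension is central. A theory of module extensions then
relates its kernel to $H^1(G,A^*)$. Finally, that group is computed, starting
from a theorem of Taussky and Zassenhaus \cite{TZ} (see also \cite{CGP2}).
Recently Pasini \cite{Pasini} has recast this argument as a general scheme,
which also applies to long root geometries of orthogonal type. His scheme takes
the isomorphism between the cohomology group and $\Der(\KK)$ as an input.

\subsection{The main result and the lemma behind it}\label{sec main}

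We shall prove the main theorem of \cite{CGP} with none of these ingredients.
Let $W$ be a $\KK$-vector space. Call a mapping $f:\cF\to W$ \emph{separately
linear} if $f(\cdot,\lambda)$ is linear on $\lambda^\perp$ for every
$\lambda\in V^*$ and $f(v,\cdot)$ is linear on $v^\perp$ for every $v\in V$. A
\emph{derivation} $D:\KK\to W$ is an additive mapping such that
$D(st)=sD(t)+tD(s)$ for all $s,t\in\KK$; in particular $D(0)=D(1)=0$.
Derivations are applied to vectors and matrices entry by entry, so that
$vD(\lambda)$ stands for $\sum_i v_iD(\lambda_i)$. The whole proof rests on the
next statement.

\begin{lemma}\label{main lemma}
For every separately linear mapping $f:\cF\to W$ there are a derivation
$D:\KK\to W$ and a linear mapping $L:A\to W$ such that
\[f(v,\lambda)~=~vD(\lambda)+L(\lambda v),\qquad\forall (v,\lambda)\in\cF.\]
\end{lemma}

We state the theorem in the notation of \cite{CGP}. A subset $\Omega$ of $\KK$
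is a \emph{derivation basis} if every mapping $\Omega\to\KK$ extends to exactly
one derivation $\KK\to\KK$. Fix such a set $\Omega$. For $\omega\in\Omega$, let
$d_\omega$ be the derivation with value $1$ at $\omega$ and $0$ on the rest of
$\Omega$. The derivations $d_\omega$ are linearly independent, and we denote
their span by $M=\Der_\Omega(\KK)$. Derivation bases exist, and for each
$t\in\KK$ only finitely many of the values $d_\omega(t)$ are non-zero
(Proposition~\ref{prop der}). Hence the sums below are finite.

\begin{theorem}[{\cite[Theorem 1.2]{CGP}}]\label{main theorem}
Let $\KK$ be any field and $n\geq 2$. Put $\hA:=M\times A$ and
\begin{equation}\label{eq hf}
\hf(v,\lambda)~:=~\Big(\sum_{\omega\in\Omega}\big(v\,d_\omega(\lambda)\big)
d_\omega,~\lambda v\Big),\qquad (v,\lambda)\in\cF.
\end{equation}
\begin{enumerate}
\item The rule $\heps([v,\lambda]):=\langle\hf(v,\lambda)\rangle$ defines an
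embedding $\heps:\Gamma\to\PG(\hA)$. It is the relatively universal cover of
$\neps$, with projection $\widehat{\pi}:(m,a)\mapsto a$.
\item Every $g\in G$ has a unique lifting to $\hA$, namely
\begin{equation}\label{eq action}
(m,a)\cdot g~=~\Big(m+\sum_{\omega\in\Omega}
\Tr\big(g\,d_\omega(g^{-1})\,a\big)d_\omega,~g^{-1}ag\Big),
\end{equation}
and these liftings make $\hA$ a right $G$-module.
\item If $\eps:\Gamma\to\PG(W)$ is any relatively universal embedding which
covers $\neps$, then there is an isomorphism of $G$-modules $\hA\to W$ which
carries $\heps$ to $\eps$ and commutes with the projections onto $A$.
\end{enumerate}
\end{theorem}

Part (3) expresses what is phrased in \cite{CGP} as the choice of a pivot. The
following consequences also appear in that paper.

\begin{corollary}\label{cor dim}
We have $\dim(\hA)=\mathfrak{d}+n^2+2n$. Here $\mathfrak{d}$ is the
transcendence degree of $\KK$ over $\mathbb{Q}$ if $\ch(\KK)=0$, and the size
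of a minimal generating set of $\KK$ over $\KK^p$ if $\ch(\KK)=p>0$. Hence
$\neps$ is relatively universal precisely when $\KK$ is an algebraic extension
of $\mathbb{Q}$ or a perfect field of positive characteristic.
\end{corollary}

\begin{corollary}\label{cor split}
The group $G$ acts trivially on the kernel $M$ of $\widehat{\pi}$, and for no
proper subspace $N$ of $M$ does the extension $\hA/N$ of $A$ split.
\end{corollary}

\begin{remark}
Formulas \eqref{eq hf} and \eqref{eq action} come from \cite{CGP}, and the role
of derivations was discovered in \cite{SV}. Our contribution is the proof
through Lemma~\ref{main lemma}. The passage from covers to separately linear
mappings is Ronan's presentation \cite{Ronan} of the universal cover, written
out for $\Gamma$. The proof of the lemma is modelled on the classical
coordinate proof of the fundamental theorem of projective geometry
\cite[Chapter II]{Artin}. There one normalizes on a frame and finds a field
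automorphism, whereas here one finds a derivation. Relations similar to
\eqref{eq key} below also arise, from commutators of root elements, in the
cocycle computations of \cite[Appendix C]{CGP}.
\end{remark}

\begin{remark}
The isomorphism $M^*\cong H^1(G,A^*)$ is an intermediate step in \cite{CGP}. It
is not part of Theorem~\ref{main theorem}, and we neither use nor reprove it.
The proof of the theorem given here quotes no result from the literature. One
textbook fact on fields is quoted for Corollary~\ref{cor dim}.
\end{remark}

\noindent
{\bf Organization of the paper.} Section~\ref{sec 2} translates covers of
$\neps$ into separately linear mappings. In Section~\ref{sec 3} we prove
Lemma~\ref{main lemma} and deduce the theorem and its corollaries. The standard
facts we need on derivation bases are collected in Appendix~\ref{app}.

\section{Separately linear mappings and projective embeddings}\label{sec 2}

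\subsection{Generalities on separately linear mappings}\label{sec 2.1}

If $L:A\to W$ is linear, then $(v,\lambda)\mapsto L(\lambda v)$ is separately
linear. If $D:\KK\to W$ is a derivation, then $(v,\lambda)\mapsto vD(\lambda)$
is separately linear as well. Indeed it is linear in $v$ and additive in
$\lambda$, and on $\cF$ we have
\[vD(t\lambda)~=~t\,vD(\lambda)+(v\lambda)D(t)~=~t\,vD(\lambda).\]

Let $e_1,\dots,e_{n+1}$ and $\eta_1,\dots,\eta_{n+1}$ be the standard bases of
$V$ and $V^*$, and let $e_{i,j}=\eta_ie_j$ be the matrix units. For $i\neq j$
and $t\in\KK$ put
\[b_{ij}(t)~:=~(e_j-te_i,~\eta_i+t\eta_j)~\in~\cF.\]
Let $\cB$ consist of the pairs $b_{ij}(0)$ with $i\neq j$ and the pairs
$b_{1j}(1)$ with $j>1$. The corresponding matrices $\lambda v$ are $e_{i,j}$
and $e_{j,j}-e_{1,1}+e_{1,j}-e_{j,1}$. Therefore
\begin{equation}\label{eq basis}
\text{the matrices $\lambda v$ with $(v,\lambda)\in\cB$ form a basis of $A$.}
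\end{equation}

\subsection{Covers of the natural embedding}

\begin{proposition}\label{prop covers}
Let $\pi:W\to A$ be a linear mapping.
\begin{enumerate}
\item Let $f:\cF\to W$ be a separately linear mapping whose values span $W$,
with $\pi(f(v,\lambda))=\lambda v$ on $\cF$. Then
$[v,\lambda]\mapsto\langle f(v,\lambda)\rangle$ is an embedding which covers
$\neps$ with projection $\pi$.
\item Every embedding $\eps:\Gamma\to\PG(W)$ which covers $\neps$ with
projection $\pi$ arises in this way.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $v$ and $\lambda$ are non-zero then $f(v,\lambda)\neq 0$, because
$\lambda v\neq 0$. Rescaling $v$ or $\lambda$ rescales $f(v,\lambda)$, so the
mapping is well defined on $\Gamma$. Its composite with $\pi$ is $\neps$, so it
is injective. It maps lines onto lines because $f$ is linear and injective on
the $2$-dimensional subspace which defines a line.

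(2) For non-zero $v$ and $\lambda$, let $f(v,\lambda)$ be the unique vector of
$\eps([v,\lambda])$ which $\pi$ maps to $\lambda v$. Put $f(v,\lambda)=0$ if
$v=0$ or $\lambda=0$. Only separate linearity needs a proof.

Fix $\lambda\neq 0$ and a $2$-dimensional subspace $U$ of $\lambda^\perp$. The
line of $\Gamma$ defined by $U$ and $\lambda$ is mapped by $\eps$ onto
$\PG(U')$ for a $2$-dimensional subspace $U'$ of $W$. The projection $\pi$ maps
$U'$ onto the $2$-dimensional space $\{\lambda v: v\in U\}$, hence bijectively.
So $f(v,\lambda)=(\pi|_{U'})^{-1}(\lambda v)$ for $v\in U$, and this is linear
in $v$. As $\dim(\lambda^\perp)=n\geq 2$, any two vectors of $\lambda^\perp$
lie in some such $U$. Hence $f(\cdot,\lambda)$ is linear. The lines of the
other family give linearity in $\lambda$ in the same way.
\end{proof}

\section{Proofs of Lemma \ref{main lemma} and Theorem \ref{main theorem}}
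\label{sec 3}

\subsection{Proof of Lemma \ref{main lemma}}

By \eqref{eq basis} there is a linear mapping $L:A\to W$ with
$L(\lambda v)=f(v,\lambda)$ for all $(v,\lambda)\in\cB$. After subtracting
$L(\lambda v)$ from $f(v,\lambda)$, we may assume that $f$ vanishes on $\cB$.
We must then show that $f(v,\lambda)=vD(\lambda)$ for some derivation $D$. Put
\[D_{ij}(t)~:=~f(b_{ij}(t))~=~f(e_j-te_i,~\eta_i+t\eta_j),\qquad i\neq j.\]
By assumption $D_{ij}(0)=f(e_j,\eta_i)=0$ for $i\neq j$, and $D_{1j}(1)=0$ for
$j>1$.

\medskip\noindent
{\bf Step 1.} \emph{If $(v,\lambda)\in\cF$ and $\lambda_i=1$, then}
\begin{equation}\label{eq chart}
f(v,\lambda)~=~\sum_{j\neq i}v_jD_{ij}(\lambda_j).
\end{equation}
For $j\neq i$ put $u_j:=e_j-\lambda_je_i\in\lambda^\perp$. If $k\neq i,j$, then
$\eta_k\in u_j^\perp$ and
$f(u_j,\eta_k)=f(e_j,\eta_k)-\lambda_jf(e_i,\eta_k)=0$. Linearity on
$u_j^\perp$ gives
$f(u_j,\lambda)=f(u_j,\eta_i+\lambda_j\eta_j)=D_{ij}(\lambda_j)$. Since
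$v\lambda=0$, we have $v=\sum_{j\neq i}v_ju_j$, and \eqref{eq chart} follows by
linearity on $\lambda^\perp$.

\medskip\noindent
{\bf Step 2.} \emph{For distinct $i,j,k$ and all $r,s,t\in\KK$,}
\begin{equation}\label{eq key}
D_{ik}(st+r)~=~sD_{ij}(t)+tD_{jk}(s)+D_{ik}(r).
\end{equation}
The vector $v=e_k-se_j-re_i$ annihilates both $\mu=\eta_i+r\eta_k$ and
$\nu=\eta_j+s\eta_k$. Also $\mu+t\nu=\eta_i+t\eta_j+(st+r)\eta_k$. By
\eqref{eq chart},
\begin{gather*}
f(v,\mu)=D_{ik}(r),\qquad f(v,\nu)=D_{jk}(s),\\
f(v,\mu+t\nu)=D_{ik}(st+r)-sD_{ij}(t).
\end{gather*}
Thus \eqref{eq key} is the equality $f(v,\mu+t\nu)=f(v,\mu)+tf(v,\nu)$.

\medskip\noindent
{\bf Step 3.} \emph{All the $D_{ij}$ are equal to one derivation $D$.}

Since $n\geq 2$, any two indices can be completed to three distinct ones. For
$r=0$ and $s=t=1$, identity \eqref{eq key} reads
$D_{ik}(1)=D_{ij}(1)+D_{jk}(1)$. Taking $i=1$ we get $D_{jk}(1)=0$ for $j,k>1$.
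Taking $j=1$ we then get $D_{i1}(1)=0$ for $i>1$. So every $D_{ij}$ vanishes at
$1$.

Now \eqref{eq key} with $r=0$, $s=1$ gives $D_{ik}=D_{ij}$, so $D_{ij}$ depends
only on $i$. With $r=0$, $t=1$ it gives $D_{ik}=D_{jk}$, so $D_{ij}$ does not
depend on $i$ either. The common mapping $D$ satisfies
\[D(st+r)~=~sD(t)+tD(s)+D(r).\]
For $r=0$ this is the Leibniz rule, and for $s=1$ it is additivity.

\medskip
As $D(1)=0$, formula \eqref{eq chart} now says that $f(v,\lambda)=vD(\lambda)$
whenever some coordinate of $\lambda$ equals $1$. Both sides are separately
linear, so the equality persists when $\lambda$ is multiplied by a scalar.
Hence it holds on all of $\cF$. \hfill$\Box$

\subsection{Proof of Theorem \ref{main theorem}}

Define a derivation $\partial:\KK\to M$ by
$\partial(t):=\sum_{\omega\in\Omega}d_\omega(t)d_\omega$. Then
$\hf(v,\lambda)=(v\,\partial(\lambda),\lambda v)$.

\subsubsection{The mapping $\heps$ is a cover of $\neps$}

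By Section~\ref{sec 2.1}, $\hf$ is separately linear. The first component of
$\hf(b_{ij}(t))$ is $\partial(t)$, which vanishes for $t\in\{0,1\}$. So, by
\eqref{eq basis}, the vectors of $\hf(\cB)$ span $\{0\}\times A$. For
$\omega\in\Omega$, the first component of $\hf(b_{12}(\omega))$ is $d_\omega$.
Therefore the values of $\hf$ span $\hA$. By Proposition~\ref{prop covers}(1),
$\heps$ is an embedding which covers $\neps$ with projection $\widehat{\pi}$.

\subsubsection{Universality}\label{sec univ}

Let $\eps:\Gamma\to\PG(W)$ cover $\neps$ with projection $\pi$, and let $f$ be
the mapping provided by Proposition~\ref{prop covers}(2). Take $D$ and $L$ as
in Lemma~\ref{main lemma}. By Proposition~\ref{prop der}, we have
$D=T\circ\partial$, where $T:M\to W$ is the linear mapping with
$T(d_\omega)=D(\omega)$. So the linear mapping $\phi:\hA\to W$ defined by
$\phi(m,a):=T(m)+L(a)$ satisfies
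\begin{equation}\label{eq factor}
\phi\circ\hf~=~f.
\end{equation}
Thus $\phi$ is a projection of $\heps$ onto $\eps$. Since the values of $f$
span $W$ and those of $\hf$ span $\hA$, the mapping $\phi$ is surjective and
$\pi\circ\phi=\widehat{\pi}$.

Next, let $\psi:W\to\hA$ be a projection of an embedding $\eps$ onto $\heps$,
and apply the above with $\pi=\widehat{\pi}\circ\psi$. Both
$\psi(f(v,\lambda))$ and $\hf(v,\lambda)$ lie in $\heps([v,\lambda])$ and
project to $\lambda v$, so they are equal. By \eqref{eq factor},
$\psi\circ\phi$ is the identity of $\hA$. As $\phi$ is surjective, $\psi$ is
bijective. So $\heps$ is relatively universal, and part (1) is proved.

\subsubsection{The action of $G$}

For $g\in G$, $(v,\lambda)\in\cF$ and $\omega\in\Omega$, the Leibniz rule gives
\[(vg)\,d_\omega(g^{-1}\lambda)
~=~v\,d_\omega(\lambda)+v\,g\,d_\omega(g^{-1})\lambda
~=~v\,d_\omega(\lambda)+\Tr\big(g\,d_\omega(g^{-1})\,\lambda v\big).\]
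Hence the linear mapping \eqref{eq action} satisfies
\begin{equation}\label{eq equiv}
\hf(v,\lambda)\cdot g~=~\hf(vg,g^{-1}\lambda),
\end{equation}
and so it is a lifting of $g$. Conversely, any lifting of $g$ sends
$\hf(v,\lambda)$ to the vector of $\heps([vg,g^{-1}\lambda])$ which projects to
$g^{-1}\lambda vg$, that is, to $\hf(vg,g^{-1}\lambda)$. The values of $\hf$
span $\hA$, so the lifting is unique. For the same reason, \eqref{eq equiv}
shows that \eqref{eq action} is a right action of $G$. This proves part (2).

Finally, if $\eps$ in Section~\ref{sec univ} is relatively universal, then the
projection $\phi$ is bijective. It carries $\heps$ to $\eps$ and satisfies
$\pi\circ\phi=\widehat{\pi}$. Hence it transforms the liftings to $\hA$ into
the liftings to $W$, and is an isomorphism of $G$-modules. This proves
part (3). \hfill$\Box$

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor dim}]
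We have $\dim(\hA)=|\Omega|+n^2+2n$, and $|\Omega|=\mathfrak{d}$ by
Theorem~\ref{thm bases}. By Theorem~\ref{main theorem}, $\neps$ is relatively
universal if and only if $M=0$, namely $\mathfrak{d}=0$. In characteristic $0$
this says that $\KK$ is algebraic over $\mathbb{Q}$. In characteristic $p$ it
says that $\KK=\KK^p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor split}]
The first claim is visible in \eqref{eq action}. Given a flag $[v,\lambda]$,
choose $u\in\lambda^\perp\setminus\langle v\rangle$ and $\mu\in v^\perp$ with
$u\mu=1$. The transvection $g=I+\mu v\in G$ satisfies $ug=u+v$ and
$g^{-1}\lambda=\lambda$. By \eqref{eq equiv},
$\hf(v,\lambda)=\hf(u,\lambda)\cdot g-\hf(u,\lambda)$. Since these vectors span
$\hA$, the group $G$ acts trivially on no non-zero quotient of $\hA$. If
$\hA/N$ were split, then $M/N$ would be such a quotient.
\end{proof}

\appendix

\section{Derivation bases of a field}\label{app}

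The material of this appendix is classical; see \cite[\S\S 25, 26]{Matsumura}.
Let $\cD$ be the space of K\"ahler differentials of $\KK$. This is the
$\KK$-vector space generated by symbols $\delta t$, for $t\in\KK$, subject to
the relations $\delta(s+t)=\delta s+\delta t$ and
$\delta(st)=s\,\delta t+t\,\delta s$. By construction, the derivations
$\KK\to W$ correspond bijectively to the linear mappings $\cD\to W$, through
composition with $\delta$.

\begin{proposition}\label{prop der}
Derivation bases exist. If $\Omega$ is one of them and $t\in\KK$, then
$d_\omega(t)=0$ for all but finitely many $\omega\in\Omega$, and every
derivation $D:\KK\to W$ satisfies
\[D(t)~=~\sum_{\omega\in\Omega}d_\omega(t)D(\omega).\]
\end{proposition}

\begin{proof}
A family of vectors is a basis if and only if every assignment of scalars to
its members extends to exactly one linear functional. Hence $\Omega$ is a
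derivation basis if and only if $(\delta\omega)_{\omega\in\Omega}$ is a basis
of $\cD$. Such a basis can be extracted from the spanning family
$(\delta t)_{t\in\KK}$. Its coordinate functionals correspond to the
derivations $d_\omega$, so $\delta t=\sum_\omega d_\omega(t)\,\delta\omega$, a
finite sum. Now apply the linear mapping $\cD\to W$ which corresponds to $D$.
\end{proof}

The next result is used only in Corollary~\ref{cor dim}.

\begin{theorem}[{\cite[Theorem 26.5]{Matsumura}}]\label{thm bases}
Let $\Omega\subseteq\KK$. If $\ch(\KK)=0$, then
$(\delta\omega)_{\omega\in\Omega}$ is a basis of $\cD$ if and only if $\Omega$
is a transcendence basis of $\KK$ over $\mathbb{Q}$. If $\ch(\KK)=p>0$, then it
is a basis of $\cD$ if and only if $\Omega$ is a $p$-basis of $\KK$, that is, a
minimal generating set of $\KK$ over $\KK^p$.
\end{theorem}

\end{document}
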